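\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=4cm, bottom=4cm, left=3cm, right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathcal T}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\SQC}{\mathcal{SQC}}

\begin{document}

\title[Similarity to contraction semigroups]{Similarity to contraction semigroups: \\ a direct renorming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oliva-Maza and Tomilov proved that a Hilbert space $C_0$-semigroup $(T(t))_{t\ge0}$ is similar to a contraction semigroup if and only if it is similar to a quasi-contraction semigroup and $T(\tau)$ is similar to a contraction for some $\tau>0$. We give a short proof by writing down an equivalent Hilbertian norm in which the semigroup is contractive. Its verification rests on the semigroup law, a change of variable and the Cauchy--Schwarz inequality, and involves no dilations or auxiliary semigroups. The same proof gives their estimate of the similarity constant, with smaller numerical factors, and covers semigroups discontinuous at zero.
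\end{abstract}

\maketitle

\section{Introduction}

\subsection{State of the art and motivation}
This note gives an elementary proof of a structure theorem for the class $\SC(H)$ of semigroups on a Hilbert space $H$ that are similar to contraction semigroups.

We begin with two facts from the discrete theory. A bounded operator on $H$ is similar to a contraction if its spectral radius is less than one \cite{Rota}, and also if one of its powers is similar to a contraction \cite[p.~912]{Halmos}. Neither fact carries over to $C_0$-semigroups $\TT=(T(t))_{t\ge0}$. After Packel \cite{Packel} had found a bounded semigroup outside $\SC(H)$, Chernoff \cite{Chernoff} produced an exponentially stable one, and Le Merdy \cite{LeMerdy} one which is moreover compact for $t>0$. In the last two examples each $T(t)$ is similar to a contraction, but no single similarity serves for all $t$.

Oliva-Maza and Tomilov identified the missing condition. Call $\TT$ \emph{quasi-contractive} if $\|T(t)\|\le e^{\lambda t}$ for some $\lambda\in\mathbb R$ and all $t\ge0$, and let $\SQC(H)$ be the class of semigroups similar to quasi-contractive ones. The main result of their paper is as follows.

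\begin{theorem}[{\cite[Theorem 1.4]{OT}}]\label{main}
A $C_0$-semigroup $\TT=(T(t))_{t\ge0}$ on a Hilbert space $H$ belongs to $\SC(H)$ if and only if
\begin{enumerate}
\item[(i)] $\TT\in\SQC(H)$, and
\item[(ii)] $T(\tau)$ is similar to a contraction for some $\tau>0$.
\end{enumerate}
\end{theorem}

They also estimated the similarity constant of $\TT$ (see Section \ref{prelim} for the definition). If $\lambda>0$, $e_{-\lambda}\TT:=(e^{-\lambda t}T(t))_{t\ge0}$ and $M:=\sup_{0\le t\le\tau}\|T(t)\|$, then by \cite[Theorem 5.1]{OT},
\begin{equation}\label{OTbound}
\mathcal C(\TT)\le \sqrt2\,\frac{e^{2\lambda}-1}{2\lambda}\,\mathcal C(e_{-\lambda}\TT)+2\sqrt2\,\max\{1,\sqrt\tau\}\,M^2\,C(T(\tau)).
\end{equation}

The proof in \cite{OT}, the only one we know of, has four parts. For large $t$, the operators $T(t)$ are factored through a unitary group by means of Sz.-Nagy's dilation theorem. For small $t$, they are factored through a nilpotent evolution semigroup. The two factorizations are glued together by a third semigroup of $2\times2$ operator matrices. Finally, a compression theorem in the spirit of Holbrook \cite{Holbrook71} turns the resulting factorization into a similarity. None of these steps is needed below.

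\subsection{Ideas and results}
Conditions (ii) and (i) provide squares $p$ and $q$ of equivalent Hilbertian norms such that
\[
p(T(\tau)h)\le p(h),\qquad q(T(t)h)\le e^{2\lambda t}q(h),\qquad h\in H,\ t\ge0.
\]
We show that $\TT$ is contractive in the equivalent Hilbertian norm given by
\begin{equation}\label{norm}
\begin{aligned}
\|h\|_{\rm eq}^2=\int_0^\tau\inf_{h=T(s)x+y}\Big[\,&p(x)-p(T(\tau)x)+p(T(\tau-s)h)\\
&+p(T(\tau-s)y)+e^{-2\lambda s}q(y)\Big]\,ds .
\end{aligned}
\end{equation}

To explain the formula, consider quadratic forms $N_s$, $0\le s\le\tau$, which do not increase along orbits, in the sense that $N_{s+t}(T(t)h)\le N_s(h)$. If also $N_0\le N_\tau$, then $\TT$ is contractive for $\int_0^\tau N_s\,ds$. There are two obvious candidates. The forms $p(T(\tau-s)h)$ have both properties, but their integral may be degenerate. The forms $e^{-2\lambda s}q(h)$ are non-degenerate and do not increase along orbits, but they violate $N_0\le N_\tau$. The remedy is to apply $q$ only to the remainder $y=h-T(s)x$, which can be made zero at $s=0$, and to charge the defect $p(x)-p(T(\tau)x)$ for the use of $x$. This defect is exactly the room left by the first candidate in the inequality $N_0\le N_\tau$. The remaining term $p(T(\tau-s)y)$ makes the lower estimate of the norm immediate.

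Changing the weight $e^{-2\lambda s}$ in \eqref{norm} slightly, we obtain \eqref{OTbound} with its right-hand side divided by $\sqrt2$; see Theorem \ref{quant}.

Several ingredients have a history. The average $\int_0^\tau p(T(s)h)\,ds$ is the continuous version of the classical argument for powers of an operator. It is used in \cite[Section 4.2]{OT}, where it settles the case of left-invertible semigroups. Badea \cite{Badea} has recently developed such averages for inner functions of an operator, under a spectral condition which, for semigroups, means that the generator is bounded. Exponential weights on a finite interval, and an average of a family of norms, occur in \cite[Section 4.3]{OT}. Renorming by an infimum over decompositions of a vector goes back to Holbrook \cite{Holbrook73}. An infimum over all finite decompositions $h=\sum_jT(t_j)h_j$ is displayed in \cite[Section 5]{OT}, where it is extracted from the dilation argument and part of its verification is deferred. What is new here is the family of two-term infima in \eqref{norm}, whose properties can be checked directly.

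\section{Preliminaries and notation}\label{prelim}

From now on, a \emph{semigroup} is a family $\TT=(T(t))_{t\ge0}$ of bounded operators on a Hilbert space $H\ne\{0\}$ which satisfies $T(0)=I$ and $T(s+t)=T(s)T(t)$, and is strongly continuous on $(0,\infty)$. The \emph{similarity constant} of a family $\mathcal S$ of bounded operators on $H$ is
\[
\mathcal C(\mathcal S):=\inf\big\{\|R\|\|R^{-1}\| : \|RSR^{-1}\|\le1\ \text{for all } S\in\mathcal S\big\},
\]
where $R$ runs over the bounded invertible operators and $\inf\emptyset=\infty$. For a single operator we write $C(S)$. Thus $\TT\in\SC(H)$ means that $\mathcal C(\TT)<\infty$, and $\TT\in\SQC(H)$ means that $\mathcal C(e_{-\lambda}\TT)<\infty$ for some $\lambda$, which can be taken positive.

By a \emph{form} on a vector space we mean a function $\xi\mapsto B(\xi,\xi)$, where $B$ is a positive semidefinite inner product. We use three standard facts.

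\begin{enumerate}
\item[(F1)] If $\mathcal C(\mathcal S)<c$, then there is a form $p$ on $H$ with $\|h\|^2\le p(h)\le c^2\|h\|^2$ and $p(Sh)\le p(h)$ for all $h\in H$ and $S\in\mathcal S$: take $p(h)=\|R^{-1}\|^2\|Rh\|^2$ for a suitable $R$. Conversely, suppose that a form $N$ satisfies $c_1\|h\|^2\le N(h)\le c_2\|h\|^2$ with $c_1>0$, and $N(Sh)\le N(h)$ for all $h\in H$ and $S\in\mathcal S$. Then $N(h)=\|Rh\|^2$ for a positive invertible $R$, and so $\mathcal C(\mathcal S)^2\le c_2/c_1$.

\item[(F2)] If $F$ is a form on a vector space $X$ and $\pi:X\to H$ is a linear surjection, then $h\mapsto\inf\{F(\xi):\pi\xi=h\}$ is a form on $H$. Indeed, let $j$ be the canonical map of $X$ into the Hilbert space generated by $F$, and let $P$ be the orthogonal projection onto $j(\ker\pi)^\perp$. The infimum equals $\|Pj\xi\|^2$ for any $\xi$ with $\pi\xi=h$, and $Pj\xi$ depends linearly on $h$.

\item[(F3)] If $N_s$, $0\le s\le\tau$, are forms on $H$ and $s\mapsto N_s(h)$ is integrable for every $h$, then $h\mapsto\int_0^\tau N_s(h)\,ds$ is a form, by polarization.
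\end{enumerate}

\section{Similarity through a family of forms}\label{mainsec}

We prove the following quantitative version of Theorem \ref{main}.

\begin{theorem}\label{quant}
Let $\TT=(T(t))_{t\ge0}$ be a semigroup on $H$, and let $\lambda,\tau>0$ be such that $e_{-\lambda}\TT\in\SC(H)$ and $T(\tau)$ is similar to a contraction. Set $M:=\sup_{0\le t\le\tau}\|T(t)\|$. Then $\TT\in\SC(H)$, and for every $\sigma\in(0,\tau]$,
\begin{equation}\label{bound}
\mathcal C(\TT)\le e^{\lambda\sigma}\,\mathcal C(e_{-\lambda}\TT)+2\sqrt{\tau/\sigma}\;M^2\,C(T(\tau)).
\end{equation}
\end{theorem}

Note that $M\le e^{\lambda\tau}\mathcal C(e_{-\lambda}\TT)<\infty$. The averaging step of the proof is contained in the next lemma.

\begin{lemma}\label{average}
Let $N_s$, $0\le s\le\tau$, be forms on $H$ such that, for every $h\in H$, the function $s\mapsto N_s(h)$ is integrable and
\begin{enumerate}
\item[(a)] $N_{s+t}(T(t)h)\le N_s(h)$ whenever $s,t\ge0$ and $s+t\le\tau$;
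\item[(b)] $N_0(h)\le N_\tau(h)$.
\end{enumerate}
Then the form $N(h):=\int_0^\tau N_s(h)\,ds$ satisfies $N(T(t)h)\le N(h)$ for all $t\ge0$ and $h\in H$.
\end{lemma}

\begin{proof}
By the semigroup law we may assume that $t\le\tau$. If $t\le s\le\tau$, then $N_s(T(t)h)\le N_{s-t}(h)$ by (a). If $0\le s<t$, then (a), (b) and again (a) give
\[
N_s(T(t)h)\le N_0(T(t-s)h)\le N_\tau(T(t-s)h)\le N_{\tau-t+s}(h).
\]
Integrating in $s$, we obtain
\[
N(T(t)h)\le\int_0^{\tau-t}N_s(h)\,ds+\int_{\tau-t}^{\tau}N_s(h)\,ds=N(h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Fix $a>\mathcal C(e_{-\lambda}\TT)$ and $b>C(T(\tau))$. By (F1), there are forms $p$ and $q$ such that, for all $h\in H$ and $t\ge0$,
\begin{align*}
\|h\|^2&\le p(h)\le b^2\|h\|^2, & p(T(\tau)h)&\le p(h),\\
\|h\|^2&\le q(h)\le a^2\|h\|^2, & q(T(t)h)&\le e^{2\lambda t}q(h).
\end{align*}
Let $\gamma>0$, and put $w(s):=\gamma e^{2\lambda(\sigma-s)}$ for $0\le s\le\sigma$ and $w(s):=0$ for $s>\sigma$. For $0\le s\le\tau$ define
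\begin{align*}
F_s(x,y)&:=\big[p(x)-p(T(\tau)x)\big]+p\big(T(\tau)x+T(\tau-s)y\big)+p(T(\tau-s)y)+w(s)q(y),\\
N_s(h)&:=\inf\{F_s(x,y): x,y\in H,\ h=T(s)x+y\}.
\end{align*}
Each of the four summands of $F_s$ is a form on $H\times H$, the first one because $p(T(\tau)x)\le p(x)$. Hence $N_s$ is a form, by (F2). For fixed $h$, the function $s\mapsto N_s(h)$ is the infimum over $x$ of the functions $s\mapsto F_s(x,h-T(s)x)$, which are continuous on $(0,\tau)\setminus\{\sigma\}$. So it is upper semicontinuous there, and thus measurable.

\medskip
\emph{Step 1: upper bound.} The decomposition $x=0$, $y=h$ gives
\begin{equation}\label{upper}
N_s(h)\le 2p(T(\tau-s)h)+w(s)q(h)\le\big(2b^2M^2+a^2w(s)\big)\|h\|^2.
\end{equation}
In particular, $N(h):=\int_0^\tau N_s(h)\,ds$ is a well-defined form, by (F3).

\medskip
\emph{Step 2: contractivity.} Let $s,t\ge0$ and $s+t\le\tau$. If $h=T(s)x+y$, then $T(t)h=T(s+t)x+T(t)y$. The first three summands of $F_{s+t}(x,T(t)y)$ coincide with those of $F_s(x,y)$, and for the fourth we have
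\[
w(s+t)q(T(t)y)\le e^{2\lambda t}w(s+t)q(y)\le w(s)q(y).
\]
Hence $N_{s+t}(T(t)h)\le N_s(h)$. Next, $N_0(h)\le F_0(h,0)=p(h)$. On the other hand, if $h=T(\tau)x+y$, then the second summand of $F_\tau(x,y)$ equals $p(h)$, so that $p(h)\le N_\tau(h)$. Thus Lemma \ref{average} applies, and $N(T(t)h)\le N(h)$ for all $t\ge0$.

\medskip
\emph{Step 3: lower bound.} Let $0\le s\le\sigma$ and $h=T(s)x+y$. Since $p(u+v)+p(v)\ge\frac12p(u)$ for all $u,v\in H$, the two middle summands of $F_s(x,y)$ add up to at least $\frac12p(T(\tau)x)$. Therefore
\[
F_s(x,y)\ge p(x)-\tfrac12p(T(\tau)x)+\gamma q(y)\ge\tfrac12p(x)+\gamma q(y)\ge\tfrac12\|x\|^2+\gamma\|y\|^2 .
\]
By the Cauchy--Schwarz inequality,
\[
\|h\|^2\le\big(M\|x\|+\|y\|\big)^2\le\big(2M^2+\gamma^{-1}\big)F_s(x,y).
\]
Taking the infimum and integrating over $[0,\sigma]$, we get
\begin{equation}\label{lower}
\sigma\|h\|^2\le\big(2M^2+\gamma^{-1}\big)N(h).
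\end{equation}
So $N^{1/2}$ is an equivalent Hilbertian norm in which $\TT$ is contractive, and $\TT\in\SC(H)$.

\medskip
It remains to read off the constant. Set $\alpha:=ae^{\lambda\sigma}$ and $\beta:=b\sqrt{\tau/\sigma}$. As $\int_0^\tau w(s)\,ds\le\sigma\gamma e^{2\lambda\sigma}$, integrating \eqref{upper} yields $N(h)\le\sigma(2M^2\beta^2+\gamma\alpha^2)\|h\|^2$. Together with \eqref{lower} and (F1), this gives
\[
\mathcal C(\TT)^2\le\big(2M^2+\gamma^{-1}\big)\big(2M^2\beta^2+\gamma\alpha^2\big).
\]
For $\gamma=\beta/\alpha$ the right-hand side equals $(\alpha+2M^2\beta)^2$. Letting $a\downarrow\mathcal C(e_{-\lambda}\TT)$ and $b\downarrow C(T(\tau))$, we arrive at \eqref{bound}.
\end{proof}

The norm \eqref{norm} is the case $\sigma=\tau$, $\gamma=e^{-2\lambda\tau}$ of this construction.

\begin{proof}[Proof of Theorem \ref{main} and of \eqref{OTbound}]
Conditions (i) and (ii) are obviously necessary, and they are sufficient by Theorem \ref{quant}. For the estimate, take $\sigma=\min\{1,\tau\}$. Then $\sqrt{\tau/\sigma}=\max\{1,\sqrt\tau\}$ and
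\[
e^{\lambda\sigma}\le e^\lambda\le e^\lambda\,\frac{\sinh\lambda}{\lambda}=\frac{e^{2\lambda}-1}{2\lambda}.
\]
Hence the right-hand side of \eqref{bound} is at most $1/\sqrt2$ times that of \eqref{OTbound}.
\end{proof}

\section{Final remarks}

\subsection{Dependence on $\lambda$ and $\tau$}
The choice $\sigma=\min\{\tau,1/\lambda\}$ in \eqref{bound} gives
\[
\mathcal C(\TT)\le e\,\mathcal C(e_{-\lambda}\TT)+2\max\{1,\sqrt{\lambda\tau}\}\,M^2\,C(T(\tau)),
\]
which does not depend on the unit of time. A bound of this shape, with larger numerical factors, also follows from \eqref{OTbound} by rescaling time. We make no claim that \eqref{bound} is sharp.

\subsection{Semigroups discontinuous at zero}
Strong continuity entered the proof only through the measurability of $s\mapsto N_s(h)$, and it was not used at $t=0$. Thus Theorem \ref{quant} also contains \cite[Theorem 9.2]{OT}, the extension of Theorem \ref{main} and of \eqref{OTbound} to degenerate semigroups.

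\end{document}
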